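# An explicit poset for minimal free resolutions, and the exact range of resolutions supported on posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Tchernev proved that minimal free resolutions of monomial ideals and of toric rings are supported on homology CW-posets. They asked whether such a poset can be constructed canonically, without first knowing the resolution. We give a non-recursive formula for one, over every field, in terms of the lcm-lattice and a monomial order. We show that some symmetry-breaking input, such as the order, is unavoidable. We then determine exactly which graded modules have minimal resolutions supported on posets. These include all quotients by homogeneous pure-difference binomial ideals. Finally, in characteristic zero, pairs of posets support, up to a shift, the minimal resolutions of exactly the graded modules defined over $\mathbb Q$.

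## 1. Background and results

### 1.1 Definitions

Let $\Bbbk$ be a field. All posets are assumed to have finite principal lower sets.

An *$n$-flag* of a poset $P$ is a chain $[a_0,\dots,a_n]$ with $a_0>\dots>a_n$. Its *top* is $a_0$. The empty flag $[\,]$ has dimension $-1$. The flags form a basis of the augmented simplicial chain complex $C(P)$ over $\Bbbk$, whose cycles and boundaries we denote by $Z(P)$ and $B(P)$. For $z\in C(P_{<a})$, prefixing $a$ gives a chain $[a,z]$, and
$$\partial[a,z]=z-[a,\partial z].$$

Let $d(a)$ be the largest dimension of a flag with top $a$. Following [CT], $P$ is an *hcw-poset* if each $C(P_{<a})$ has one-dimensional total homology, lying in degree $d(a)-1$. The *conic complex* [CT, §1] is
$$\mathcal C_n(P)=\bigoplus_{d(a)=n}\mathcal C_a\quad(n\ge0),\qquad \mathcal C_a=\{[a,z]:z\in Z_{d(a)-1}(P_{<a})\},$$
with the simplicial differential. Its augmentation by $\Bbbk[\,]$ is $\widetilde{\mathcal C}(P)$.

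Fix a finitely generated submonoid $Q\subseteq\mathbb Z^m$, a subgroup $L\subseteq\mathbb Z^m$, and a homomorphism $w:\mathbb Z^m\to\mathbb Z$ that vanishes on $L$ and is positive on $Q\setminus0$. Grade $S=\Bbbk[Q]$ by $\mathbb Z^m/L$. Write $\bar\alpha$ for the class of $\alpha$, and $\beta\le\alpha$ if $\alpha-\beta\in Q$. For $Q=\mathbb N^m$ this covers the fine grading, all positive toric gradings, and the standard grading.

A *toric pair* $(P,K)$ consists of a poset $P$ with an $L$-action, an invariant lower set $K$, and an equivariant order-preserving map $\deg:P\setminus K\to\mathbb Z^m$. It is a *toric poset* if $K=\emptyset$, and a *pointed toric poset* if $K$ is one point. For $L=0$ and $Q=\mathbb N^m$, a toric poset is a labeled poset in the sense of [CT].

Homogenize $\mathcal C(P)/\mathcal C(K)$ by multiplying the component $\mathcal C_a\to\mathcal C_b$ of the differential by $x^{\deg a-\deg b}$. Then take $L$-coinvariants. The result is a complex $\mathcal F(P,K)$ of graded free $S$-modules, said to be *supported on* $(P,K)$. Its strand in degree $\bar\alpha$ is
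$$\bigoplus_{a\notin K,\ \deg a\le\alpha}\mathcal C_a. \tag{1}$$
Monomials act by inclusions of these complexes, and $L$ identifies the complexes for different representatives of $\bar\alpha$. This extends the definitions in [CT, §§2, 6].

### 1.2 What was known

Minimal resolutions of monomial ideals need not be supported on regular CW-complexes (Reiner–Welker [RW]), or even on CW-complexes (Velasco [V]).

Clark and Tchernev proved that supporting hcw-posets exist for monomial ideals and for toric rings [CT, Theorems 6.1 and 6.6]. Their proof starts from the minimal resolution and makes a series of choices. They leave two problems open:

- construct a supporting hcw-poset canonically (their Introduction);
- construct a supporting poset without already knowing the resolution (end of their §4).

For rigid ideals they show that the Betti poset, the poset of degrees of nonzero Betti numbers, is such an hcw-poset [CT, §6].

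Later, Tchernev [T], Eagon–Miller–Ordog [EMO] and Li–Miller–Ordog [LMO] constructed explicit minimal resolutions of monomial and toric or lattice ideals. These are canonical in characteristic zero and in almost all positive characteristics. Those constructions give differentials, not supporting posets. Wood [W] related CW-support to poset support.

This account is from memory. I know of no solution to the two problems, and of no characterization of the modules resolved by posets.

### 1.3 The construction

An *ordered poset* is a poset $\Lambda$ together with a linear extension $\prec$. Order flags of equal dimension lexicographically by $\prec$, starting at the top.

For a nonzero homogeneous chain $z$, its *leading flag* $\operatorname{ld}z$ is the largest flag in its support. For a graded subspace $V$, let $\operatorname{ld}V$ be the set of leading flags of its nonzero homogeneous elements. For a finite lower set $D\subseteq\Lambda$, put
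$$E(D)=\operatorname{ld}Z(D)\setminus\operatorname{ld}B(D).$$
In particular, $E(\emptyset)=\{[\,]\}$.

**Definition.** The elements of $\mathcal P(\Lambda)$, called *cells*, are the flags
$$a=[\alpha,e],\qquad \alpha\in\Lambda,\quad e\in E(\Lambda_{<\alpha}).$$
Put $\lambda(a)=\alpha$. For a cell $b$, declare $b<a$ if $\lambda(b)\le\alpha$ and one of the following holds:

1. $\dim b\le\dim a-2$;
2. $b=e$;
3. $\dim b=\dim a-1$ and $b\notin\operatorname{ld}Z(\Lambda_{\le\alpha})$.

This relation strictly increases dimension. It is transitive by condition 1, so it is a partial order.

### 1.4 New results

For a monomial ideal $I\subseteq\Bbbk[x_1,\dots,x_m]$, let $\Lambda_I$ be the poset of exponents of lcms of nonempty sets of minimal generators. Order it by a monomial order, for example the lexicographic one. Put $\mathcal P(I)=\mathcal P(\Lambda_I)$, labeled by $\lambda$.

**Theorem 1.** *Over every field:*

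1. *$\mathcal P(I)$ is an hcw-poset supporting the minimal free resolution of $I$.*
2. *$\mathcal P(I)$ depends only on the ordered Betti poset and on $\operatorname{char}\Bbbk$. For rigid $I$ it is the Betti poset. In all but finitely many characteristics it is the same as in characteristic zero.*
3. *If $I_{\le\alpha}$ is generated by the minimal generators dividing $x^\alpha$, then $\mathcal P(I_{\le\alpha})=\{a\in\mathcal P(I):\lambda(a)\le\alpha\}$.*
4. *No construction of posets supporting minimal resolutions, hcw or not, is equivariant under permutations of the variables.*

Thus both problems have a positive answer once the variables are ordered, and a fully symmetric answer is impossible.

Call a graded $S$-module *unital binomial* if it has homogeneous generators $e_i$ and homogeneous defining relations of the forms $x^pe_i-x^qe_j$ and $x^pe_i$. Call it *pure binomial* if relations of the first form suffice.

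**Theorem 2.** *For a finitely generated graded $S$-module $M$, over any field, the following are equivalent:*

1. *$M$ is pure binomial.*
2. *The minimal free resolution of $M$ is supported on a toric hcw-poset.*
3. *Some free resolution of $M$ is supported on a toric poset.*

*The same equivalence holds for unital binomial modules and pointed toric posets.*

The poset in (2) is again an explicit $\mathcal P(\Lambda)$. Theorem 2 contains both existence theorems of [CT]. It also covers:

- quotients by all homogeneous pure-difference binomial ideals, such as binomial edge ideals, with no primality or radicality assumption;
- monomial ideals in toric rings, whose resolutions are usually infinite;
- in the pointed form, residue fields of toric rings and quotients by ideals generated by monomials and homogeneous pure differences.

**Theorem 3.** *Let $\operatorname{char}\Bbbk=0$. For a finitely generated graded $S$-module $M$, the following are equivalent:*

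1. *$M\cong M'\otimes_{\mathbb Q}\Bbbk$ for a graded $\mathbb Q[Q]$-module $M'$.*
2. *The minimal free resolution of $M$, shifted to start in homological degree $3$, is supported on a toric pair $(P,K)$ with $P$ hcw.*
3. *Some shift of some free resolution of $M$ is supported on a toric pair.*

*In contrast, there is a $\mathbb Z^7$-graded module over $\mathbb F_2[x_1,\dots,x_7]$ such that no shift of its minimal resolution is supported on a pair with $P$ hcw.*

For example, Theorem 3 applies to every homogeneous ideal in $\mathbb Q[x_1,\dots,x_m]$. Unlike in Theorem 1, its poset is not claimed to be canonical.

**Sources of ideas.** Sorting simplices by leading terms of cycles and boundaries comes from persistent homology (Barannikov; Edelsbrunner–Letscher–Zomorodian). It is related to Kalai's higher spanning trees and to the hedges of [EMO]. Splitting off an exact summand is the principle of algebraic Morse theory (Sköldberg; Jöllenbeck–Welker). Passing to $L$-periodic objects is due to Bayer–Sturmfels [BS]. Lemma 5 is a form of the known rational solution of Steenrod's Moore space problem (cf. P. J. Kahn), proved here by the classical use of power maps.

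## 2. The structure of $\mathcal P(\Lambda)$

**Theorem 4.** *Let $\Lambda$ be an ordered poset and $P=\mathcal P(\Lambda)$. Then $P$ is hcw, $d(a)=\dim a$, and $\lambda$ is order-preserving. Moreover:*

**(a)** *The conic differential maps $\mathcal C_a$ into $\bigoplus_{\lambda(b)<\lambda(a)}\mathcal C_b$.*

**(b)** *For every finite lower set $D\subseteq\Lambda$, we have $\mathcal P(D)=\lambda^{-1}D$ and a quasi-isomorphism $\widetilde{\mathcal C}(\lambda^{-1}D)\to C(D)$. It is natural for inclusions of lower sets and for isomorphisms of ordered posets. In particular, $\widetilde{\mathcal C}(\lambda^{-1}D)$ is exact if $D$ has a maximum.*

**(c)** *If $\lambda(P)\subseteq\Lambda'\subseteq\Lambda$, with the induced orders, then $\mathcal P(\Lambda')=P$.*

**(d)** *If $\Lambda$ is hcw, then $\lambda$ is an isomorphism.*

**(e)** *$P$ depends on $\Bbbk$ only through its characteristic. For finite $\Lambda$, almost all characteristics give the same poset as characteristic zero.*

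**Proof.** We use two facts from Gaussian elimination about finite-dimensional graded spaces of chains. First, $|\operatorname{ld}V|=\dim V$. Second, if $\operatorname{ld}V$ and $\operatorname{ld}V'$ are disjoint, then $V+V'$ is a direct sum and its set of leading flags is $\operatorname{ld}V\sqcup\operatorname{ld}V'$.

*Step 1: an exact subcomplex accounting for the non-cells.*

For $\beta\in\Lambda$, let $N(\beta)$ be the span of the flags of $\Lambda_{<\beta}$ that are not in $\operatorname{ld}Z(\Lambda_{<\beta})$. It is a complement to the cycles, so $\partial:N(\beta)\to B(\Lambda_{<\beta})$ is bijective. Put $U(\beta)=[\beta,N(\beta)]$.

Let $v\in N(\beta)$ be nonzero and homogeneous. Every flag in $v$ has top $\prec\beta$, and $\partial v\neq0$. Hence
$$\operatorname{ld}\partial[\beta,v]=\operatorname{ld}\bigl(v-[\beta,\partial v]\bigr)=[\beta,\operatorname{ld}\partial v].$$
So $\partial$ is injective on $U(\beta)$. As $c$ ranges over flags of $\Lambda_{<\beta}$,
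$$\operatorname{ld}U(\beta)=\{[\beta,c]:c\notin\operatorname{ld}Z(\Lambda_{<\beta})\},\qquad 
\operatorname{ld}\partial U(\beta)=\{[\beta,c]:c\in\operatorname{ld}B(\Lambda_{<\beta})\}.$$
These sets are disjoint, and their union is the set of non-cells with top $\beta$. Therefore, for a finite lower set $D$,
$$A(D)=\bigoplus_{\beta\in D}\bigl(U(\beta)\oplus\partial U(\beta)\bigr)$$
is an exact subcomplex of $C(D)$. Its leading flags are exactly the nonempty flags of $D$ that are not cells.

*Step 2: a complementary subcomplex.*

Put $u_{[\,]}=[\,]$. By induction on $|\Lambda_{\le\alpha}|$, we attach to each cell $a=[\alpha,e]$ a chain $u_a=[\alpha,z_a]$, where $z_a$ is a cycle in $F(\Lambda_{<\alpha})$ with $\operatorname{ld}z_a=e$. Here
$$F(D)=\operatorname{span}\bigl(\{[\,]\}\cup\{u_b:\lambda(b)\in D\}\bigr).$$
These conditions give $\operatorname{ld}u_a=a$ and $\partial u_a=z_a$.

Suppose the chains have been constructed for all cells over a finite lower set $D$. Then $F(D)$ is a subcomplex. Comparing leading flags gives a direct sum of complexes
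$$C(D)=F(D)\oplus A(D). \tag{2}$$

Let $T(D)$ be the set of cells with top in $D$ that are not in $\operatorname{ld}Z(D)$. The summands in (2) have disjoint sets of leading flags, and every cycle of $A(D)$ is a boundary in $A(D)$. Writing $ZF$ and $BF$ for cycles and boundaries of $F$, we get
$$E(D)=\operatorname{ld}ZF(D)\setminus\operatorname{ld}BF(D),\qquad T(D)=\operatorname{ld}F(D)\setminus\operatorname{ld}ZF(D). \tag{3}$$
Consequently,
$$F(D)=ZF(D)\oplus\operatorname{span}\{u_t:t\in T(D)\}. \tag{4}$$

For the inductive step, take $D=\Lambda_{<\alpha}$ and $e\in E(D)$. By (3), $e$ is a cell or the empty flag, and $e\notin T(D)$. Define $z_a$ to be the projection of $u_e$ onto the first summand of (4). Thus
$$z_a=u_e+\sum_{t\in T(\Lambda_{<\alpha}),\ \dim t=\dim e}c_tu_t. \tag{5}$$
This is a nonzero cycle. Its leading flag is $e$ or one of the $t$, and no $t$ leads a cycle of $D$. So $\operatorname{ld}z_a=e$. This completes the induction, and no choices were made.

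We also have
$$T(\Lambda_{<\alpha})\subseteq T(\Lambda_{\le\alpha}). \tag{6}$$
Indeed, if the leading flag of a cycle of $\Lambda_{\le\alpha}$ avoids $\alpha$, then all its flags avoid $\alpha$.

*Step 3: the lower sets of $P$.*

If $a=[\alpha,e]$ has positive dimension, then $e$ is a cell below $a$. Induction gives $d(a)=\dim a$. The map $\lambda$ is order-preserving by definition.

For a lower set $O\subseteq P$, let $F^O$ be the span of $[\,]$ and the $u_b$ with $b\in O$. By (5) and (6), $z_a\in F^{P_{<a}}$. So each $F^O$ is a subcomplex. We claim:

$(*)$ *The total homology of $F^{P_{<a}}$ is one-dimensional, spanned by the class of $z_a$.*

Let $a=[\alpha,e]$ have dimension $n$. If $n=0$, then $P_{<a}=\emptyset$ and $z_a=[\,]$, so the claim holds.

Let $n\ge1$. The complex $G=F(\Lambda_{\le\alpha})$ is exact by (2), because the order complex of $\Lambda_{\le\alpha}$ is a cone. By the definition of the order, $F^{P_{<a}}$ agrees with $G$ in degrees $\le n-2$ and vanishes in degrees $\ge n$. In degree $n-1$ its basis consists of the $u_t$ with $t\in T(\Lambda_{\le\alpha})$ of that dimension, together with the one further element $u_e$.

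By (4), $\partial$ maps the span of these $u_t$ isomorphically onto $\partial G_{n-1}=Z_{n-2}G$. So the homology vanishes below degree $n-1$, and the kernel in degree $n-1$ is one-dimensional. That kernel contains $z_a\ne0$, which proves $(*)$.

*Step 4: identification with the conic complex.*

Define $\phi:F^P\to C(P)$ by induction on dimension:
$$\phi([\,])=[\,],\qquad \phi(u_a)=[a,\phi(z_a)].$$
The brackets on the right now denote flags of $P$. Inductively, $\phi(z_a)$ is a cycle of $P_{<a}$, so $\partial\phi(u_a)=\phi(z_a)$. Thus $\phi$ is a chain map.

We show by induction on $|O|$ that $\phi:F^O\to C(O)$ is a quasi-isomorphism for every finite lower set $O$. This is clear for $O=\emptyset$. Otherwise, choose $a$ maximal in $O$. Then $F^O/F^{O\setminus a}=\Bbbk u_a$. The quotient $C(O)/C(O\setminus a)$ is $C(P_{<a})$ shifted by one, up to the sign of the differential. The induced map of quotients sends $u_a$ to $\phi(z_a)$.

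By $(*)$ and the induction hypothesis for $P_{<a}$, this map of quotients is a quasi-isomorphism. The induction hypothesis for $O\setminus a$ and the five lemma finish the induction.

Taking $O=P_{<a}$ shows that $P$ is hcw and that $\phi(u_a)$ is a basis of $\mathcal C_a$. Therefore $\phi$ is an isomorphism $F^P\to\widetilde{\mathcal C}(P)$.

*Step 5: the remaining assertions.*

Part (a) follows from (5).

For (b), the equality $\mathcal P(D)=\lambda^{-1}D$ is immediate from the definition. The quasi-isomorphism is $\phi^{-1}$ followed by the inclusion $F(D)\subseteq C(D)$ from (2). It is natural because the formulas for $u_a$ and $\phi(u_a)$ use only the ordered poset $\Lambda_{\le\lambda(a)}$.

For (c), we show by induction that, for $\alpha\in\Lambda'$, both posets give the same cells with top $\alpha$ and the same chains $u_a$. No cell of $P$ has top outside $\Lambda'$. So by induction $F(\Lambda'_{<\alpha})=F(\Lambda_{<\alpha})$, with the same basis. By (3) and (4), this based complex determines the cells with top $\alpha$ and their chains. It follows that $F(\Lambda'_{\le\alpha})=F(\Lambda_{\le\alpha})$. By (3) the sets $T$ agree, and hence so do the two orders.

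For (d), if $\Lambda$ is hcw, then $E(\Lambda_{<\alpha})$ consists of one flag $e$, of dimension $d(\alpha)-1$. So $\lambda$ is a dimension-preserving bijection. Let $a=[\alpha,e]$ and $\lambda(b)<\alpha$. We must show $b<a$, which is clear unless $\dim b=\dim a-1$. In that case, the cycles of $\Lambda_{<\alpha}$ in this dimension form a line with leading flag $e$. So either $b=e$ or $b\in T(\Lambda_{<\alpha})$. By (6), $b<a$ in both cases.

For (e), a flag leads a cycle exactly when its column in the boundary matrix lies in the span of the earlier columns. It leads a boundary exactly when its row in the next boundary matrix is outside the span of the later rows. These are rank conditions on integer matrices, and there are finitely many of them when $\Lambda$ is finite. ∎

## 3. Monomial ideals: proof of Theorem 1

**(1)** By formula (1), the strand in degree $\alpha$ is $\mathcal C(\lambda^{-1}D)$, where $D=\{\beta\in\Lambda_I:\beta\le\alpha\}$. If $x^\alpha\notin I$, then $D$ is empty. Otherwise $D$ has a maximum, the lcm of the generators dividing $x^\alpha$. By Theorem 4(b), the augmentation $[\beta]\mapsto x^\beta$ makes the complex a resolution of $I$. It is minimal by Theorem 4(a).

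**(2)** By part (1), the image of $\lambda$ is the Betti poset. Apply Theorem 4(c) and (e). For rigid $I$ the Betti poset is hcw [CT, Theorem 6.3], so Theorem 4(d) applies.

**(3)** The lcm poset of $I_{\le\alpha}$ is the lower set $D$ above. Apply Theorem 4(b).

**(4)** Take $I=(xz,yz,xyt)\subseteq\Bbbk[x,y,z,t]$, which is invariant under $x\leftrightarrow y$. Its minimal first syzygies have degrees $xyz$ and $xyzt$, one of each. Suppose that $P$ supports its minimal resolution and has an automorphism acting on labels by $x\leftrightarrow y$.

The poset $P$ has exactly three minimal elements $p,q,r$, labeled $xz,yz,xyt$. The automorphism swaps $p$ and $q$ and fixes $r$.

An element of dimension one lying above $k$ minimal elements contributes rank $k-1$ to the conic complex. So exactly two such elements contribute, one in each syzygy degree, and each lies above exactly two minimal elements. The automorphism fixes both, so both lie above the invariant pair $\{p,q\}$. Then no syzygy involves the generator $xyt$, which is false. ∎

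**Example.** Take $I=(p,q,r,s)=(vy,wz,vwx,xyz)$, for which [CT] exhibit two different supporting posets. Use the lexicographic order with $v\succ w\succ x\succ y\succ z$. Below its top, $\Lambda_I$ is the face poset of a graph with edges
$$qs\prec ps\prec pq\prec qr\prec pr.$$
The edges that lead no cycle form the tree $\{qs,ps,qr\}$. So $\mathcal P(I)$ consists of this graph and two 2-cells. Below one lie the tree and $pq$. Below the other lie the tree and $pr$.

## 4. Binomial modules: proof of Theorem 2

In this section and the next, order $\mathbb Z^m$ first by $w$ and then lexicographically. This total order $\prec$ extends $\le$ and is translation-invariant. Given $M$, choose $w_0$ such that $M_{\bar\alpha}=0$ whenever $w(\alpha)<w_0$. Put
$$\Omega=\{\alpha\in\mathbb Z^m:w(\alpha)\ge w_0\}.$$
The monoid $Q$ has finitely many elements of any bounded weight. Hence $\Omega$ has finite principal lower sets, and each $M_{\bar\alpha}$ is finite-dimensional.

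**(2) ⇒ (3)** is trivial.

**(3) ⇒ (1).** The module $\mathcal F_0$ has one generator $e_b$ for each orbit of minimal elements $b\notin K$. If $d(a)=1$, then $\partial\mathcal C_a$ is spanned by the differences $[b]-[b']$ with $b,b'<a$. So $M=H_0\mathcal F$ is defined by the relations
$$x^{\deg a-\deg b}e_b-x^{\deg a-\deg b'}e_{b'}.$$
In the pointed case, a term belonging to the base point is omitted. These are presentations of the required forms.

**(1) ⇒ (2).** The relation module is spanned over $\Bbbk$ by differences of two terms $x^qe_i$ and by single terms. Hence the distinct nonzero images of the terms form a homogeneous basis $X$ of $M$, with $x^qX\subseteq X\cup\{0\}$. In the pure case every relation has coefficient sum zero, so no term maps to zero and $x^qX\subseteq X$.

In the pure case, define
$$\Lambda=\{(\alpha,\xi):\alpha\in\Omega,\ \xi\in X\cap M_{\bar\alpha}\},$$
$$(\beta,\eta)\le(\alpha,\xi)\iff\beta\le\alpha\ \text{ and }\ x^{\alpha-\beta}\eta=\xi.$$
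In the unital case, also allow $\xi=0$, and add a minimal element $*$ lying below exactly the elements $(\alpha,0)$.

To order $\Lambda$, put $*$ first, then compare first coordinates by $\prec$, and break ties by a fixed total order on $X\cup\{0\}$. For $M=S/J$, one can put $0$ first and order $X$ by least monomial representatives.

Translation of the first coordinate by $L$ preserves both orders, so $L$ acts on the hcw-poset $P=\mathcal P(\Lambda)$. Let $K=\emptyset$ in the pure case and $K=\{[*]\}$ in the unital case. For $a\notin K$, let $\deg a$ be the first coordinate of $\lambda(a)$. Define an augmentation $\mathcal F_0(P,K)\to M$ by $[(\beta,\eta)]\mapsto\eta$.

Fix $\alpha\in\Omega$. Each $(\beta,\eta)$ with $\beta\le\alpha$ is less than or equal to exactly one element $(\alpha,\xi)$. So the strand (1) is the direct sum of the complexes
$$\mathcal C\bigl(\lambda^{-1}\Lambda_{\le(\alpha,\xi)}\bigr),\qquad \xi\in X\cap M_{\bar\alpha},$$
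together with, in the unital case,
$$\widetilde{\mathcal C}\bigl(\lambda^{-1}\Lambda_{\le(\alpha,0)}\bigr)\big/\widetilde{\mathcal C}(K).$$
By Theorem 4(b), the summand indexed by $\xi$ resolves $\Bbbk\xi$ through the augmentation. The last summand is a quotient of an exact complex by an exact subcomplex, so it is exact. For $\alpha\notin\Omega$, both the strand and $M_{\bar\alpha}$ vanish. Thus $\mathcal F(P,K)$ resolves $M$.

Finally, $(\beta,\eta)<(\alpha,\xi)$ implies $\beta<\alpha$. By Theorem 4(a), all entries of the differential lie in the graded maximal ideal. So the resolution is minimal. ∎

## 5. Arbitrary modules: proof of Theorem 3

We first realize $M$ as the only reduced homology of a filtered complex. We then apply Theorem 4 to a poset that cones off each stage of the filtration.

We use three standard topological facts.

- For a torsion-free abelian group $V$, the classifying space satisfies $H_k(BV;\mathbb Z)=\bigwedge^kV$, naturally in $V$ [Br, V.6].
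- Two simply connected CW-complexes whose reduced integral homology is concentrated in degree $2$, and is isomorphic there, are homotopy equivalent [H, Example 4.34].
- Let $f:A\to W$ be a map from a finite regular CW-complex to a finite simplicial complex. Then $A$ is a subcomplex of a finite regular CW-complex $A'$ having a homotopy equivalence $r:A'\to W$ with $r|_A\simeq f$. To build $A'$, subdivide one end of $A\times[0,1]$ and attach the simplicial mapping cylinder of a simplicial approximation of $f$; see [H, §2.C].

**Lemma 5.** *There is a functor $Y$ from finite-dimensional $\mathbb Q$-vector spaces to spaces with the following properties.*

1. *The reduced integral homology of $Y(V)$ is naturally $V$, concentrated in degree $2$.*
2. *Every map from a finite complex to $Y(V)$ factors, up to homotopy, through a rational homology isomorphism $W\to Y(V)$ with $W$ a finite simplicial complex.*

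**Proof.** Let $BV$ be the realization of the nerve of the discrete group $V$. The suspension $S^1\wedge BV$ is simply connected. Its reduced homology is $\bigwedge^kV$ in degree $k+1$, for $k\ge1$.

For each $j\ge2$, fix a based self-map $\delta_j$ of $S^1$ of degree $-2^j$. Let $\psi_j$ be the sum, formed by pinching the suspension coordinate, of $\mathrm{id}\wedge B(2\cdot\mathrm{id}_V)$ and $\delta_j\wedge\mathrm{id}$. This cellular self-map commutes strictly with the maps induced by linear maps of $V$. It acts on $\bigwedge^kV$ as multiplication by $2^k-2^j$.

Fix a sequence $j_1,j_2,\dots$ of integers $\ge2$ in which each such integer occurs infinitely often. Let $Y(V)$ be the mapping telescope of $\psi_{j_1},\psi_{j_2},\dots$. This is functorial in $V$. In the direct limit of homology, every $\bigwedge^kV$ with $k\ge2$ is killed, while each map acts invertibly on $V$. This proves (1).

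Let $W$ be a wedge of $\dim V$ two-spheres. Since $Y(V)$ is a simply connected CW-complex, it is homotopy equivalent to the telescope of the self-maps of $W$ having degrees $2,3,4,\dots$ on each sphere. A map from a finite complex lands in a finite part of that telescope. This part deformation retracts onto its last copy of $W$, whose inclusion is a rational homology isomorphism. This proves (2). ∎

**Lemma 6.** *Let $M$ be a finitely generated graded $\mathbb Q[Q]$-module. There is a regular CW-complex $K$ with an $L$-action, and an equivariant order-preserving labeling $\ell$ of its cells by $\Omega$, with the following property. Each $K_\alpha=\{\sigma:\ell(\sigma)\le\alpha\}$, for $\alpha\in\Omega$, is finite, and its reduced rational homology is $M_{\bar\alpha}$, concentrated in degree $2$. These identifications are $L$-invariant, and $K_\beta\subseteq K_\alpha$ induces multiplication by $x^{\alpha-\beta}$.*

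**Proof.** By induction on $w(\alpha)$, we construct the $K_\alpha$ together with rational homology isomorphisms $g_\alpha:K_\alpha\to Y(M_{\bar\alpha})$ satisfying
$$g_\alpha|_{K_\beta}=Y(x^{\alpha-\beta})\,g_\beta\quad(\beta\le\alpha),\qquad g_{\alpha+l}\circ l=g_\alpha\quad(l\in L).$$

Choose a representative $\alpha$ of each $L$-coset of the current weight. The complex $K_{<\alpha}=\bigcup_{\beta<\alpha}K_\beta$ is already constructed. It is finite and possibly empty. The maps $Y(x^{\alpha-\beta})g_\beta$ glue to a map $g$ on it, because on a closed cell with label $\gamma$ they all equal $Y(x^{\alpha-\gamma})g_\gamma$.

By Lemma 5, $g\simeq hf$, where $f:K_{<\alpha}\to W$ and $h$ is a rational homology isomorphism. Enlarge $K_{<\alpha}$ to a finite regular complex $K_\alpha$ with a homotopy equivalence $r:K_\alpha\to W$ whose restriction is homotopic to $f$. By the homotopy extension property, $hr$ is homotopic to a map $g_\alpha$ extending $g$. Label the new cells by $\alpha$.

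For each $l\in L$, attach a separate translated copy of the new cells along $K_{<\alpha+l}$, and put $g_{\alpha+l}=g_\alpha\circ l^{-1}$. Distinct degrees of equal weight are incomparable, so these attachments do not affect one another. This completes the induction. ∎

**Proof of Theorem 3.**

**(1) ⇒ (2).** By extension of scalars we may assume $\Bbbk=\mathbb Q$. Take $K$ from Lemma 6 and identify it with its face poset, whose order complex is its barycentric subdivision. Form the poset
$$\Lambda=K\sqcup\Omega,\qquad \sigma<\alpha\iff\ell(\sigma)\le\alpha,$$
keeping the given orders on $K$ and $\Omega$. Its principal lower sets are finite.

It has an $L$-invariant linear extension. Put $K$ before $\Omega$, and order $\Omega$ by $\prec$. Order $K$ first by dimension and then by $\prec$ on labels. Break the remaining ties for one label in each coset, and transport this choice by $L$.

Let $P=\mathcal P(\Lambda)$ and $K'=\lambda^{-1}K$, and put $\deg=\lambda$ outside $K'$. Then $(P,K')$ is a toric pair and $P$ is hcw. For $\alpha\in\Omega$, the strand (1) is
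$$\widetilde{\mathcal C}(\lambda^{-1}\Lambda_{\le\alpha})\big/\widetilde{\mathcal C}(\lambda^{-1}K_\alpha).$$
By Theorem 4(b), the numerator is exact and the denominator computes $\widetilde H_*(K_\alpha;\mathbb Q)$. So the $n$th homology of the strand is $\widetilde H_{n-1}(K_\alpha;\mathbb Q)$, compatibly with inclusions and with $L$. The strands for $\alpha\notin\Omega$ vanish. Thus the homology of $\mathcal F(P,K')$ is $M$, concentrated in degree $3$.

By Theorem 4(a), this complex is minimal. Its weights are bounded below, so by graded Nakayama its lowest nonzero term has nonzero homology. Hence its terms in degrees below $3$ vanish. It is therefore the minimal resolution of $M$, shifted by $3$.

**(2) ⇒ (3)** is trivial.

**(3) ⇒ (1).** Conic complexes are defined by kernels of integer matrices, so they commute with field extension. Hence $\mathcal F(P,K)$ and its homology modules are defined over $\mathbb Q$.

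**The example in characteristic two.** Let $R=\mathbb F_2[x_1,\dots,x_7]$ and $L=0$. Let $v_1,\dots,v_7$ be the nonzero vectors of $\mathbb F_2^3$, that is, the points of the Fano plane. Put
$$M=\sum_iR\,x_iv_i\subseteq R^3.$$
For $\alpha\in\mathbb N^7$ we have $M_\alpha=x^\alpha\operatorname{span}\{v_i:\alpha_i>0\}$. Suppose that a pair $(P,K)$ with $P$ hcw supports a shift of the minimal resolution of $M$. Then $P\setminus K$ is finite.

We use a consequence of Smith normal form. If a bounded complex of finite free $\mathbb Z_{(2)}$-modules has mod $2$ homology in only one degree, then it is the direct sum of a contractible complex and a free module in that degree.

Apply this first to the chain complexes of the finite posets $P_{<a}$. It shows that the conic complex over $\mathbb Z_{(2)}$ is free and reduces to the conic complex over $\mathbb F_2$. Apply it next to the strands (1). We obtain a graded $\mathbb Z_{(2)}[x_1,\dots,x_7]$-module $\widetilde M$ with free graded components and $\widetilde M/2\widetilde M\cong M$.

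Let $\tilde v_i\in\widetilde M_{(1,\dots,1)}\cong\mathbb Z_{(2)}^3$ be the image of a generator of the component in the degree of $x_i$. It reduces to $v_i$, so every noncollinear triple of Fano points lifts to an independent triple. If $i,j,k$ are collinear, then $\tilde v_i,\tilde v_j,\tilde v_k$ lie in the image of the component in the degree of $x_ix_jx_k$. That component has rank two, so the triple is dependent.

Thus the $\tilde v_i$ represent the Fano matroid over $\mathbb Q$. This is impossible, since that matroid is representable only in characteristic two. ∎
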